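\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\artanh}{\operatorname{artanh}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Entanglement of two-mode Gaussian states]{The asymptotic relative entropy of entanglement of two-mode Gaussian states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the regularized relative entropy of entanglement, and the regularized Rains bound, of every two-mode Gaussian state. For phase-covariant states the formula is elementary, and it also gives the exact rate of entanglement distillation by PPT operations. For every faithful entangled state it lies strictly below the single-copy relative entropy of entanglement, and so below every bound obtained from one separable Gaussian state. The method, which follows J.~Viola's computation of the norm of the non-self-adjoint harmonic oscillator semigroup, is to recognize products and partial transposes of Gaussian operators as harmonic oscillator semigroups.
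\end{abstract}

\maketitle

\section{Introduction}

We consider a Gaussian state $\rho$ of two bosonic modes $A$ and $B$, with annihilation operators $a$ and $b$, and its relative entropy of entanglement \cite{VP}
\[
E_R(\rho)=\inf_{\tau\in\mathcal S}D(\rho\|\tau),\qquad D(\rho\|\tau)=\Tr\rho(\log\rho-\log\tau).
\]
Here $\mathcal S$ is the trace-norm closed convex hull of the product states. Replacing $\mathcal S$ by the larger set $\mathcal R=\{\tau\geq0:\|\tau^\Gamma\|_1\leq1\}$, where $\Gamma$ is the partial transpose, gives the Rains bound $R(\rho)$ \cite{Rains}. The quantities with an operational meaning are the regularizations
\[
E_R^\infty(\rho)=\lim_{n\to\infty}\tfrac1nE_R(\rho^{\otimes n}),\qquad R^\infty(\rho)=\lim_{n\to\infty}\tfrac1nR(\rho^{\otimes n}).
\]
They bound the distillable entanglement from above, and in finite dimension $E_R^\infty$ is the optimal error exponent for testing $\rho$ against all separable states \cite{BrP,HY,Lami}. Because $E_R$ is not additive \cite{VW}, they are known for few mixed states; see \cite{Aud} for Werner states.

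For Gaussian states the problem goes back to \cite{SW,Chen}, where the infimum is restricted to Gaussian $\tau$. Gaussian comparison states also underlie the capacity bounds of \cite{PLOB} and appear in the study of PPT-assisted capacities in \cite{BP}. Mishra and Wilde \cite{MW} have recently shown that the Gaussian-restricted quantities are geodesically convex optimization problems and are additive. Such restrictions give only upper bounds on $E_R^\infty$ and $R^\infty$. By contrast, the entanglement cost of Gaussian states has now been determined, by Adesso \cite{Adesso} for two modes and by Gao and Adesso \cite{GA} in general, and there the Gaussian restriction is exact. Our aim is to find $E_R^\infty$ and $R^\infty$ for two modes, where, as it turns out, it is not.

Write $\langle\cdot\rangle$ for expectation in $\rho$. After local Gaussian unitaries \cite{Duan,Simon}, we may assume that $\rho$ is centered and in the standard form
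\[
\langle a^2\rangle=\langle b^2\rangle=0,\quad\langle a^*a\rangle=N_A,\quad\langle b^*b\rangle=N_B,\quad\langle ab\rangle=c\geq0,\quad\langle a^*b\rangle=d\geq0.
\]
Let $N_1,N_2$ be the mean photon numbers of its normal modes. For each index $\bullet\in\{A,B,1,2\}$ we put $\nu_\bullet=N_\bullet+\frac12$ and $v_\bullet=N_\bullet(N_\bullet+1)$. With $\Delta=c^2-d^2$, the usual formulas for the symplectic eigenvalues $\nu_1,\nu_2$ read
\begin{equation}\label{eq_inv}
v_1+v_2=v_A+v_B-2\Delta,\qquad v_1v_2=v_Av_B+\Delta^2+\tfrac12\Delta-2\nu_A\nu_B(c^2+d^2).
\end{equation}
The state is faithful when $v_1v_2>0$. By Simon's criterion \cite{Simon}, it is entangled exactly when $\Delta>v_1v_2$. Otherwise all the quantities above vanish.

\begin{theorem}\label{thm_general}
Let $\rho$ be faithful and entangled, with $d\neq0$. The system
\begin{equation}\label{eq_system}
\alpha(\alpha+h)=v_A,\quad\beta(\beta+h)=v_B,\quad\alpha\beta+kh=\Delta,\quad(\alpha-k)(\beta-k)=v_1v_2
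\end{equation}
has a solution with $h>1$ and $0<k<\min(\alpha,\beta)$. For any such solution, write
\[
P=\alpha-k,\qquad Q=\beta-k,\qquad W=h(\alpha\beta-k^2)+\alpha\beta(P+Q).
\]
Then
\begin{multline}\label{eq_general}
E_R^\infty(\rho)=R^\infty(\rho)=\frac12\log\frac{\alpha\beta}{PQ}+\nu_A\artanh\frac{2\nu_AkP}{2\alpha W+kP}+\nu_B\artanh\frac{2\nu_BkQ}{2\beta W+kQ}\\
-\sum_{j=1}^2\nu_j\artanh\frac{2\nu_jk\,(v_j+\alpha Q+\beta P)}{v_j(2W+k)+k^2(P+Q)}.
\end{multline}
\end{theorem}

The states with $d=0$ are called phase-covariant. They include everything obtained by sending the arms of a two-mode squeezed vacuum through thermal attenuators, amplifiers, or additive-noise channels. For these we also determine $E_D^{\rm PPT}(\rho)$, the largest rate at which completely PPT-preserving channels \cite{Rains} convert copies of $\rho$ into maximal entanglement with fidelity tending to one.

\begin{theorem}\label{thm_covariant}
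Let $\rho$ be entangled with $d=0$, and let $\kappa_\pm=\frac12\big(\nu_A+\nu_B\pm(\nu_1+\nu_2)\big)$. Then $E_D^{\rm PPT}(\rho)$, $R^\infty(\rho)$, and $E_R^\infty(\rho)$ are all equal to
\begin{equation}\label{eq_covariant}
\kappa_+\log\kappa_++\kappa_-\log\kappa_--N_A\log N_A-N_B\log N_B-g(N_1)-g(N_2),
\end{equation}
where $g(N)=(N+1)\log(N+1)-N\log N$.
\end{theorem}

Let $E_{\rm test}(\rho)$ be the supremum of the rates $r$ for which there are operators $0\leq M_n\leq1$ with $\Tr M_n\rho^{\otimes n}\to1$ and $\sup_{\tau\in\mathcal S}\Tr M_n\tau\leq e^{-nr}$. Let $\rho_\eps$ be the state with the same normal modes as $\rho$ and with each $N_j$ replaced by $N_j+\eps$. The next result covers the states left over and compares the answer with the single-copy quantity.

\begin{theorem}\label{thm_all}
For every two-mode Gaussian state,
\[
E_{\rm test}(\rho)=R^\infty(\rho)=E_R^\infty(\rho)=\lim_{\eps\to0^+}E_R^\infty(\rho_\eps).
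\]
Both $R^\infty$ and $E_R^\infty$ are additive on finite tensor products of such states. If $\rho$ is faithful and entangled, then $E_R^\infty(\rho)<E_R(\rho)$.
\end{theorem}

Our strategy comes from Viola \cite{Viola}, who builds on H\"ormander \cite{Hor}. He finds the exact norm of a Gaussian operator $T$, also for complex times and on the boundary of the region of boundedness, by identifying $T^*T$ with a harmonic oscillator semigroup. Exact norms are what is needed here, since any loss would be raised to the power $n$. We construct a factorization
\[
\rho G=GZ\sigma,
\]
in which $G$ is a product of local harmonic oscillator semigroups, $\sigma$ is separable, and $Z$ is a positive Gaussian operator whose partial transpose has norm one and is not compact. This one identity gives matching upper and lower bounds. Their value is found by identifying the harmonic oscillator behind $X=(Z^{1/2}G)^*(Z^{1/2}G)$, and the distillation protocol comes from the complex powers $X^{1+it}$.

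Section \ref{sec_tools} collects what we need about Gaussian operators. In section \ref{sec_bounds} we derive the two bounds from the factorization, and in section \ref{sec_two} we construct it and prove theorem \ref{thm_general}. Section \ref{sec_cov} treats phase-covariant states. Section \ref{sec_ext} completes the proofs of theorems \ref{thm_covariant} and \ref{thm_all}.

\section{Mehler formulas, Bargmann kernels, and their partial transposes}\label{sec_tools}

We refer to \cite[Chapters 4, 5]{Folland} for background. Inner products are linear in the second variable. For $z\in\mathbb C^2$, let $e_z=\exp(z_1a^*+z_2b^*)\psi_0$, where $\psi_0$ is the vacuum. The Bargmann kernel of an operator $T$ is the entire function $K_T(z,w)=\langle e_{\bar z},Te_w\rangle$. The operators $a^*T$, $aT$, $Ta$, and $Ta^*$ have kernels $z_1K_T$, $\partial_{z_1}K_T$, $w_1K_T$, and $\partial_{w_1}K_T$.

We transpose in the Fock basis of $b$, or equivalently in the position representation. On kernels, $\Gamma$ exchanges $z_2$ and $w_2$. On Weyl symbols, it replaces $\xi_B$ by $-\xi_B$. In particular, $\Gamma$ commutes with dilations of $x_A$ and $x_B$.

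A bounded operator is called Gaussian if
\[
K_T(z,w)=K_T(0,0)\exp\left(\tfrac12z\cdot\mathsf Az+z\cdot\mathsf Bw+\tfrac12w\cdot\mathsf Cw\right).
\]
Metaplectic operators are Gaussian. A Gaussian integral shows that a product $T_1T_2$ of Gaussian operators is Gaussian, with
\[
K_{T_1T_2}(0,0)^2=\frac{K_{T_1}(0,0)^2K_{T_2}(0,0)^2}{\det(1-\mathsf C_1\mathsf A_2)},\qquad\mathsf B=\mathsf B_1(1-\mathsf A_2\mathsf C_1)^{-1}\mathsf B_2.
\]
On operators with $\det\mathsf B\neq0$, the quantity
\begin{equation}\label{eq_delta}
\delta(T)=K_T(0,0)^2/\det\mathsf B
\end{equation}
is therefore multiplicative, and hence invariant under metaplectic conjugation.

We use the Mehler formula in the form given in \cite[Proposition 2.5]{Viola}. For $r>0$, the Weyl quantization of $(1+r)e^{-r(x^2+\xi^2)}$ acts on the $m$-th Hermite function as multiplication by $t^m$, where $t=\frac{1-r}{1+r}$. It has norm one.

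\begin{lemma}\label{lem_Z}
Let $0<k<\min(\alpha,\beta)$ and $\mu=k/\sqrt{\alpha\beta}$. There is a bounded operator $Z\geq0$ with
\begin{equation}\label{eq_Z}
K_Z(z,w)=\exp\left((1-\tfrac k\alpha)z_1w_1+(1-\tfrac k\beta)z_2w_2+\mu(z_1z_2+w_1w_2)\right).
\end{equation}
It commutes with the displacement by the amplitudes $(\sqrt\alpha\,\zeta,\sqrt\beta\,\bar\zeta)$ for every $\zeta\in\mathbb C$. Moreover,
\begin{equation}\label{eq_ZGamma}
Z^\Gamma=t^{f^*f},\qquad f=\frac{\sqrt\beta\,a-\sqrt\alpha\,b}{\sqrt{\alpha+\beta}},\qquad t=1-\frac k\alpha-\frac k\beta\in(-1,1).
\end{equation}
In particular, $\|Z^\Gamma\|=1$.
\end{lemma}

\begin{proof}
Exchanging $z_2$ and $w_2$ in \eqref{eq_Z} gives $\exp(z\cdot\mathsf Mw)$, where $\mathsf M=1-\frac k{\alpha\beta}ll^\top$ and $l=(\sqrt\beta,-\sqrt\alpha)$. This is the kernel of $t^{f^*f}$. By the Mehler formula, \eqref{eq_Z} is then the kernel of the operator with Weyl symbol
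\[
(1+r)\exp\left(-\frac r{\alpha+\beta}\left((\sqrt\beta\,x_A-\sqrt\alpha\,x_B)^2+(\sqrt\beta\,\xi_A+\sqrt\alpha\,\xi_B)^2\right)\right),\quad r=\frac{1-t}{1+t}.
\]
If $\alpha\neq\beta$, this symbol is symplectically equivalent to a multiple of a one-mode Mehler formula. If $\alpha=\beta$, it is equivalent to a bounded function of position. In both cases $Z$ is bounded. The symbol is invariant under the stated displacements. Finally, $Z\geq0$ because $1-k/\alpha$ and $1-k/\beta$ are positive, so that $K_Z(\bar z,w)$ is a positive definite kernel.
\end{proof}

The two linear forms in this symbol are those of the inseparability criterion in \cite{Duan}. For complex times we will need the following variant of the lemma.

\begin{lemma}\label{lem_contraction}
Let $K(z,w)=K_0\exp(p_1z_1w_1+p_2z_2w_2+\mu z_1z_2+\mu'w_1w_2)$, with complex coefficients, and suppose that $|K(z,w)|\leq e^{(|z|^2+|w|^2)/2}$. Then exchanging $z_2$ and $w_2$ in $K$ gives the kernel of a contraction.
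\end{lemma}

\begin{proof}
The new kernel has the form $K_0\exp(z\cdot\mathsf Mw)$ and obeys the same bound. Hence $|K_0|\leq1$ and, unless $K_0=0$, $\|\mathsf M\|\leq1$. If $T$ has kernel $\exp(z\cdot\mathsf Mw)$, then $T^*T$ has kernel $\exp(z\cdot\mathsf M^*\mathsf Mw)$. It is thus unitarily equivalent to $s_1^{2a^*a}s_2^{2b^*b}$, where $s_1,s_2\leq1$ are the singular values of $\mathsf M$.
\end{proof}

\section{Upper and lower bounds from a factorization}\label{sec_bounds}

\begin{definition}\label{def_fact}
Let $\rho$ be faithful and in standard form. A \emph{factorization} of $\rho$ is an identity
\begin{equation}\label{eq_fact}
\rho G=GZ\sigma,\qquad G=y_A^{-a^*a/2}\,y_B^{-b^*b/2},
\end{equation}
where $y_A,y_B>1$, $\sigma\in\mathcal S$, and $Z\geq0$ is bounded with $\|Z^\Gamma\|\leq1$. We set $X=GZG$ and
\begin{equation}\label{eq_E}
E=\Tr\rho\log X+N_A\log y_A+N_B\log y_B.
\end{equation}
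\end{definition}

Note that $\rho X=GZ\sigma ZG$ is self-adjoint, so $X$ commutes with $\rho$. The adjoint of \eqref{eq_fact} is $G\rho=\sigma ZG$. If $Xu=0$, then $ZGu=0$ and so $G\rho u=0$; hence $X$ is injective.

\begin{proposition}\label{prop_bounds}
If $\rho$ has a factorization with $E$ finite, then
\[
E_{\rm test}(\rho)=R^\infty(\rho)=E_R^\infty(\rho)=E.
\]
\end{proposition}

\begin{proof}
Write $\rho_n,G_n,Z_n,X_n,\sigma_n$ for the $n$-th tensor powers, which satisfy the same identity.

\emph{Lower bound.} Fix $\eps>0$. Let $\Pi$ be the projection on which the total photon numbers of $A$ and $B$ lie within $n\eps$ of $nN_A$ and $nN_B$. It is a product of two local projections of finite rank. Put
\begin{equation}\label{eq_test}
\theta=e^{n(\Tr\rho\log X-\eps)},\qquad\chi(x)=\min(1,x/\theta)^2,\qquad M_n=\Pi\,\chi(X_n)\,\Pi.
\end{equation}
By the weak law of large numbers, $\Tr\rho_n\Pi$ and $\Tr\rho_n\chi(X_n)$ tend to one, and therefore so does $\Tr\rho_nM_n$. Since $\chi(x)\leq x/\theta$, we have
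\[
M_n\leq L_n:=\theta^{-1}\Pi G_nZ_nG_n\Pi.
\]
The operator $\Pi G_n$ is a product of local operators which are real and diagonal in the Fock basis. Therefore, with $C=1+\log y_Ay_B$,
\begin{equation}\label{eq_L}
\|L_n^\Gamma\|\leq\theta^{-1}\|\Pi G_n\|^2\leq e^{-n(E-C\eps)}.
\end{equation}
For $\tau\in\mathcal R$ we get $\Tr M_n\tau\leq\Tr L_n^\Gamma\tau^\Gamma\leq e^{-n(E-C\eps)}$, so $E_{\rm test}\geq E$. For any $0\leq M\leq1$ and $\tau\in\mathcal R$, data processing gives
\begin{equation}\label{eq_dp}
D(\rho_n\|\tau)\geq-\Tr(M\rho_n)\log\Tr(M\tau)-\log2.
\end{equation}
This shows that $R^\infty\geq E$. It also shows that $E_{\rm test}\leq E_R^\infty$, for any state.

\emph{Upper bound.} We pinch $\sigma_n$, in the manner of \cite{Hayashi}, with respect to the local photon numbers. Let $(u_i)$ be an orthonormal basis with $\rho_nu_i=r_iu_i$ and $X_nu_i=m_iu_i$. With $w_i=Z_nG_nu_i$ we have $r_iG_nu_i=\sigma_nw_i$ and $\langle w_i,\sigma_nw_i\rangle=r_im_i$. The Cauchy--Schwarz inequality for the form $\sigma_n$ gives, for all $\phi$,
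\begin{equation}\label{eq_CS}
r_i|\langle\phi,G_nu_i\rangle|^2\leq m_i\langle\phi,\sigma_n\phi\rangle.
\end{equation}

For $\iota=(\iota_A,\iota_B)\in\mathbb N^2$, let $\Pi_\iota$ be the projection onto total photon numbers $\iota$. On its range $G_n$ is a scalar $g_\iota$. The state $\bar\sigma=\sum_\iota\Pi_\iota\sigma_n\Pi_\iota$ is separable. Choose an orthonormal eigenbasis $(\phi_l)$ of $\bar\sigma$ with $\phi_l$ in the range of $\Pi_{\iota(l)}$. The eigenvalues $s_l$ are positive by \eqref{eq_CS}. Taking $\phi=\sum_{\iota(l)=\iota}s_l^{-1}\langle\phi_l,u_i\rangle\phi_l$ in \eqref{eq_CS} yields
\[
g_\iota^2\sum_{\iota(l)=\iota}\frac{|\langle\phi_l,u_i\rangle|^2}{s_l}\leq\frac{m_i}{r_i}.
\]
Average this over $\iota$ with the probabilities $p_\iota=[(\iota_A+1)(\iota_A+2)(\iota_B+1)(\iota_B+2)]^{-1}$, and apply Jensen's inequality:
\[
\sum_l|\langle\phi_l,u_i\rangle|^2\log\frac{p_{\iota(l)}\,g_{\iota(l)}^2}{s_l}\leq\log\frac{m_i}{r_i}.
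\]
Now multiply by $r_i$ and sum over $i$. Since $-\Tr\rho_n\log G_n^2=n(N_A\log y_A+N_B\log y_B)$, concavity of the logarithm gives
\[
D(\rho_n\|\bar\sigma)\leq nE+2\log(nN_A+2)+2\log(nN_B+2).
\]
Thus $E_R^\infty\leq E$. As $R^\infty\leq E_R^\infty$, the proposition follows.
\end{proof}

\section{Faithful entangled states}\label{sec_two}

Throughout this section $\rho$ is faithful, entangled, and in standard form.

\subsection{Construction of the factorization}

\begin{lemma}\label{lem_solve}
The system \eqref{eq_system} has a solution with $0<k<\min(\alpha,\beta)$, with $h>1$ if $d\neq0$, and with $h=1$ if $d=0$.
\end{lemma}

\begin{proof}
For $h\geq1$, let $\alpha(h),\beta(h)>0$ solve the first two equations, and let $k(h)<\min(\alpha,\beta)$ be the smaller root of the fourth. As $h\to\infty$ we have $\alpha,\beta\to0$ and $k\to-\sqrt{v_1v_2}$, so $\alpha\beta+kh\to-\infty$.

At $h=1$ we have $\alpha=N_A$ and $\beta=N_B$. Let $k_0=\Delta-N_AN_B$. By the Cauchy--Schwarz inequality, $c^2\leq N_A(N_B+1)$ and $c^2\leq N_B(N_A+1)$, so $k_0\leq\min(N_A,N_B)$. By \eqref{eq_inv},
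\[
(N_A-k_0)(N_B-k_0)=v_1v_2+4\nu_A\nu_Bd^2.
\]
Hence $k_0\leq k(1)$. That is, $\alpha\beta+kh\geq\Delta$ at $h=1$, with equality exactly when $d=0$. The intermediate value theorem gives a solution. At a solution, $k(h+\alpha+\beta-k)=\Delta-v_1v_2>0$, so $k>0$.
\end{proof}

Fix such a solution, and put $s=\sqrt{h^2-1}$. Since $(\alpha h+\frac12)^2-\alpha^2s^2=\nu_A^2$, we may define $r_A\geq0$ and a squeezed mode $\tilde a$ by
\[
\nu_A\cosh2r_A=\alpha h+\tfrac12,\qquad\nu_A\sinh2r_A=\alpha s,\qquad a=\cosh r_A\,\tilde a-\sinh r_A\,\tilde a^*.
\]
Define $r_B$ and $\tilde b$ in the same way from $\beta$. Let $Z$ be the operator of lemma \ref{lem_Z} for the modes $\tilde a,\tilde b$. These differ from $a,b$ by dilations, so $\|Z^\Gamma\|=1$.

Let $\zeta$ be a centered complex Gaussian variable with $\mathbb E|\zeta|^2=h$ and $\mathbb E\zeta^2=s$. Let $\psi_\zeta$ be the normalized coherent state of $\tilde a,\tilde b$ with amplitudes $(\sqrt\alpha\,\zeta,\sqrt\beta\,\bar\zeta)$. Then $\sigma=\mathbb E|\psi_\zeta\rangle\langle\psi_\zeta|$ is separable.

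\begin{proposition}\label{prop_fact}
These $Z$ and $\sigma$ give a factorization of $\rho$. If $d=0$, we may take $y_A=y_B=c/\sqrt{N_AN_B}$. If $d\neq0$, then
\begin{equation}\label{eq_y}
\log y_A=\artanh\frac{2\nu_AkP}{2\alpha W+kP},\qquad\log y_B=\artanh\frac{2\nu_BkQ}{2\beta W+kQ}.
\end{equation}
\end{proposition}

\begin{proof}
Let $T=Z\sigma$. By lemma \ref{lem_Z}, $Z\psi_\zeta$ is the displacement of $Z\psi_0=e^{\mu\tilde a^*\tilde b^*}\psi_0$, where $\psi_0$ is now the vacuum of $\tilde a,\tilde b$. For self-adjoint $\ell$ in the span of $a,a^*,b,b^*$, it follows that
\[
\Tr e^{i\ell}T=\mathbb E\langle\psi_\zeta,e^{i\ell}Z\psi_\zeta\rangle=e^{-\omega(\ell,\ell)/2},
\]
where $\omega$ is the symmetric bilinear form with
\begin{equation}\label{eq_omega}
\begin{gathered}
\omega(\tilde a,\tilde a^*)=\alpha h+\tfrac12,\qquad\omega(\tilde a,\tilde a)=\omega(\tilde a^*,\tilde a^*)=\alpha s,\\
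\omega(\tilde b,\tilde b^*)=\beta h+\tfrac12,\qquad\omega(\tilde b,\tilde b)=\omega(\tilde b^*,\tilde b^*)=\beta s,\\
\omega(\tilde a,\tilde b)-\mu=\omega(\tilde a^*,\tilde b^*)=h\sqrt{\alpha\beta},\qquad\omega(\tilde a,\tilde b^*)=\omega(\tilde a^*,\tilde b)=s\sqrt{\alpha\beta}.
\end{gathered}
\end{equation}
Let $\omega_\rho$ be the corresponding form for $\rho$. By the choice of $r_A$ and $r_B$, the two forms agree on the span of $a,a^*$ and on the span of $b,b^*$. It remains to compare the cross terms
\[
c_+=\omega(a,b),\quad c_-=\omega(a^*,b^*),\quad d_+=\omega(a,b^*),\quad d_-=\omega(a^*,b).
\]

Both $c_+$ and $c_-$ are at least $\sqrt{\alpha\beta}\,(h\cosh(r_A+r_B)-s\sinh(r_A+r_B))>0$. The determinant of the cross terms is invariant under local squeezing, so
\begin{equation}\label{eq_det}
c_+c_--d_+d_-=\alpha\beta+kh=\Delta.
\end{equation}
For $\ell=u\tilde a+u'\tilde a^*$, we find from \eqref{eq_omega} that
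\[
2\nu_B\,\omega(\ell,b)\,\omega(\ell,b^*)=q_1u^2+q_2uu'+q_3u'^2,
\]
where
\[
q_1=s(\alpha v_B+kP/\alpha),\quad q_2=\alpha\beta(2h^2-1+2\beta h)+k(h+2\beta),\quad q_3=s\alpha v_B.
\]
We evaluate this quadratic form at $a$ and at $a^*$, and we polarize it. Using \eqref{eq_system}, we obtain
\begin{align}
2\nu_B(c_+d_+-c_-d_-)&=q_1-q_3=skP/\alpha,\label{eq_diff}\\
2\nu_A\nu_B(c_+d_++c_-d_-)&=(q_1+q_3)(\alpha h+\tfrac12)-q_2\alpha s=s\left(W+\tfrac{kP}{2\alpha}\right),\label{eq_sum}\\
2\nu_A\nu_B(c_+c_-+d_+d_-)&=q_2(\alpha h+\tfrac12)-(q_1+q_3)\alpha s\notag\\
&=v_Av_B+\Delta^2+\tfrac12\Delta-PQ.\label{eq_mixed}
\end{align}
Since $PQ=v_1v_2$, comparing \eqref{eq_det} and \eqref{eq_mixed} with \eqref{eq_inv} shows that $c_+c_-=c^2$ and $d_+d_-=d^2$.

If $d\neq0$, then $d_+$ and $d_-$ have the same sign, which is positive by \eqref{eq_sum}. So there are unique $y_A,y_B>0$ with
\begin{equation}\label{eq_cd}
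c_\pm=c\,(y_Ay_B)^{\pm1/2},\qquad d_\pm=d\,(y_A/y_B)^{\pm1/2}.
\end{equation}
Then $y_A^2=c_+d_+/(c_-d_-)$, and \eqref{eq_diff} and \eqref{eq_sum} give the first formula in \eqref{eq_y}. The second follows by exchanging $A$ and $B$. If $d=0$, then $s=0$, $d_\pm=0$, and $c_-=\sqrt{N_AN_B}<c$, so \eqref{eq_cd} holds with $y_A=y_B=c/\sqrt{N_AN_B}$. In both cases $y_A,y_B>1$.

Because $GaG^{-1}=y_A^{1/2}a$ and $Ga^*G^{-1}=y_A^{-1/2}a^*$, and likewise for $b$, we have shown that
\begin{equation}\label{eq_conj}
\omega(\ell,\ell')=\omega_\rho(G\ell G^{-1},G\ell'G^{-1}).
\end{equation}
To pass to operators, let $\mathsf V$ be the matrix of $\omega$ in the basis $(a,b,a^*,b^*)$, and let $\mathsf S=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ in $2\times2$ blocks. Fourier inversion of the characteristic function gives
\[
K_T(z,w)=\pm\det(\mathsf V+\tfrac12\mathsf S)^{-1/2}\exp\left(z\cdot w-\tfrac12(w,z)\cdot(\mathsf V+\tfrac12\mathsf S)^{-1}(w,z)\right).
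\]
The same formula holds for $\rho$. By \eqref{eq_conj}, $\mathsf V=\Lambda\mathsf V_\rho\Lambda$, where $\Lambda=\operatorname{diag}(y^{1/2},y^{-1/2})$ and $y=\operatorname{diag}(y_A,y_B)$. Since $\Lambda\mathsf S\Lambda=\mathsf S$ and $\det\Lambda=1$, we get
\[
K_T(z,w)=\pm K_\rho(y^{1/2}z,y^{-1/2}w),
\]
which says that $GT=\pm\rho G$. In particular $T$ and $\pm\rho$ have the same diagonal in the Fock basis. As $\Tr T=1$, the sign is positive.
\end{proof}

\subsection{Computation of the entropy}

We now assume that $d\neq0$, and we identify the harmonic oscillator behind $X=GZG$. Let $\ell_1,\ell_2$ be the annihilation operators of the normal modes of $\rho$.

\begin{proposition}\label{prop_X}
We have $X=x_0\,x_1^{\ell_1^*\ell_1}x_2^{\ell_2^*\ell_2}$, where
\[
-\log x_j=\artanh\frac{2\nu_jk\,(v_j+\alpha Q+\beta P)}{v_j(2W+k)+k^2(P+Q)}\quad(j=1,2),\qquad x_0^2=x_1x_2\,y_Ay_B\,\frac{\alpha\beta}{PQ}.
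\]
\end{proposition}

\begin{proof}
By \eqref{eq_inv} and \eqref{eq_system},
\[
v_1+v_2=(P-Q)^2+h(P+Q),\qquad v_1v_2=PQ.
\]
As $h>1$, this forces $v_1\neq v_2$. Call a linear combination $\lambda$ of $a,a^*,b,b^*$ a \emph{mode} of a form $\omega'$, with value $\nu$, if $\omega'(\ell,\lambda)=\nu[\lambda,\ell]$ for all $\ell$. The values for $\omega_\rho$ are the four distinct numbers $\pm\nu_1,\pm\nu_2$, and the modes with value $\nu_j$ are the multiples of $\ell_j$.

Let $\omega_+=\omega$, and let $\omega_-$ be the form of $T^*$, obtained from \eqref{eq_omega} by moving the term $\mu$ from the entry $(\tilde a,\tilde b)$ to the entry $(\tilde a^*,\tilde b^*)$. By \eqref{eq_conj} and its adjoint, the modes of $\omega_\pm$ with value $\nu_j$ are the multiples of $G^{\mp1}\ell_jG^{\pm1}$.

Fix $j$, and drop it from $N_j,\nu_j,v_j$. The linear system
\begin{equation}\label{eq_FH}
\big(P+N(P-Q)\big)F=v(hF-sH),\qquad\big(Q-N(P-Q)\big)H=v(hH-sF)
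\end{equation}
has determinant
\begin{equation}\label{eq_char}
v^2-\big((P-Q)^2+h(P+Q)\big)v+PQ=0.
\end{equation}
So it has a solution $(F,H)\neq0$, and $FH\neq0$ because $sv\neq0$. Define
\begin{align*}
\lambda_+&=F\left(\sqrt\alpha(N+1)\tilde a-\sqrt\beta(N+\tfrac k\beta)\tilde b^*\right)+H\left(\sqrt\beta(N+1)\tilde b-\sqrt\alpha(N+\tfrac k\alpha)\tilde a^*\right),\\
\lambda_-&=F\left(\sqrt\alpha(N+1-\tfrac k\alpha)\tilde a-\sqrt\beta N\tilde b^*\right)+H\left(\sqrt\beta(N+1-\tfrac k\beta)\tilde b-\sqrt\alpha N\tilde a^*\right).
\end{align*}
By \eqref{eq_FH}, both have expectation $m_\zeta=v(hF-sH)\zeta+v(hH-sF)\bar\zeta$ in $\psi_\zeta$. Thus $\mathbb E\,\bar\zeta m_\zeta=vF$ and $\mathbb E\,\zeta m_\zeta=vH$. It follows that $\lambda_\pm$ is a mode of $\omega_\pm$ with value $\nu$. For instance,
\begin{align*}
\omega_+(\tilde a^*,\lambda_+)&=\sqrt\alpha F\left(v+\tfrac12(N+1)\right)=\nu[\lambda_+,\tilde a^*],\\
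\omega_+(\tilde b,\lambda_+)&=\sqrt\beta F\left(v-\tfrac12(N+\tfrac k\beta)+\tfrac k\beta(N+1)\right)=\nu[\lambda_+,\tilde b],
\end{align*}
and the other cases are alike. Hence $G^{\mp1}\ell_jG^{\pm1}=t_\pm\lambda_\pm$ for some $t_\pm\neq0$.

Differentiating the kernel \eqref{eq_Z} shows that $\lambda_+Z=Z\lambda_-$. Therefore $\ell_jX=x_jX\ell_j$ with $x_j=t_+/t_-$. These two relations and their adjoints give $X$ the stated form, and $x_0,x_1,x_2>0$ because $X$ is positive and injective.

To find $x_j$, let $\lambda_\pm^A$ be the part of $\lambda_\pm$ in the span of $a,a^*$. The number $\omega(ua+u'a^*,ua+u'a^*)=2\nu_Auu'$ is unchanged by conjugation with $G$. So $t_\pm^2\,\omega(\lambda_\pm^A,\lambda_\pm^A)$ does not depend on the sign. By \eqref{eq_omega},
\[
\frac{\omega(\lambda_+^A,\lambda_+^A)}{\alpha FH}=\alpha(N+1)^2\frac{sF}H+\alpha\left(N+\tfrac k\alpha\right)^2\frac{sH}F-(2\alpha h+1)(N+1)\left(N+\tfrac k\alpha\right).
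\]
We eliminate $sF/H$ and $sH/F$ by \eqref{eq_FH}. The expression for $\lambda_-$ is then the same one with $N$ replaced by $-1-N$, that is, with $\nu$ replaced by $-\nu$. Separating the even and odd parts in $\nu$, and eliminating $v^2$ from the even part by \eqref{eq_char}, we arrive at
\[
\omega(\lambda_\pm^A,\lambda_\pm^A)=-\frac{FH}{2v}\Big(v(2W+k)+k^2(P+Q)\pm2\nu k(v+\alpha Q+\beta P)\Big).
\]
With the upper sign this is nonzero, so $x_j^2=\omega(\lambda_-^A,\lambda_-^A)/\omega(\lambda_+^A,\lambda_+^A)$. This is the stated formula.

Finally, in the notation \eqref{eq_delta},
\[
\delta(X)=\frac{x_0^2}{x_1x_2},\qquad\delta(G)^2=y_Ay_B,\qquad\delta(Z)=\frac{\alpha\beta}{PQ},
\]
and multiplicativity gives $x_0$.
\end{proof}

Inserting proposition \ref{prop_X} into \eqref{eq_E} gives
\[
E=\tfrac12\log\frac{\alpha\beta}{PQ}+\nu_A\log y_A+\nu_B\log y_B+\nu_1\log x_1+\nu_2\log x_2,
\]
which is \eqref{eq_general}. Together with lemma \ref{lem_solve} and propositions \ref{prop_bounds} and \ref{prop_fact}, this proves theorem \ref{thm_general}.

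\section{Phase-covariant states and complex times}\label{sec_cov}

Here we prove theorem \ref{thm_covariant} for faithful states. When $d=0$, the state $\rho$ is a product of thermal states conjugated by the two-mode squeezing $S=\exp(\artanh\gamma\,(a^*b^*-ab))$. The parameters are related by
\[
\gamma^2=\kappa_-/\kappa_+,\qquad c^2=\kappa_+\kappa_-,\qquad N_A-N_1=N_B-N_2=\kappa_-,
\]
and $\kappa_++\kappa_-=1+N_A+N_B$. For complex $|x_1|,|x_2|\leq1$, the operator $Sx_1^{a^*a}x_2^{b^*b}S^*$ has the kernel
\begin{equation}\label{eq_Mehler2}
\frac{1-\gamma^2}{1-x_1x_2\gamma^2}\exp\frac{(1-\gamma^2)(x_1z_1w_1+x_2z_2w_2)+\gamma(1-x_1x_2)(z_1z_2+w_1w_2)}{1-x_1x_2\gamma^2}.
\end{equation}

We use the factorization of proposition \ref{prop_fact}, in which now $\alpha=N_A$, $\beta=N_B$, $\tilde a=a$, $\tilde b=b$, and $y_A=y_B=y=c/\sqrt{N_AN_B}$. The state $\sigma$ is then the separable Gaussian state with the same marginals as $\rho$ which serves as comparison state in \cite{PLOB,BP}. Its kernel is
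\[
K_\sigma(z,w)=\frac1{\kappa_++\kappa_-}\exp\frac{(\sqrt{N_A}\,z_1+\sqrt{N_B}\,w_2)(\sqrt{N_A}\,w_1+\sqrt{N_B}\,z_2)}{\kappa_++\kappa_-}.
\]
Comparing with \eqref{eq_Mehler2}, we see that $\sigma=G\sigma'G$, where
\[
\sigma'=\kappa_+^{-1}\,S\left(\gamma\sqrt{N_A/N_B}\right)^{a^*a}\left(\gamma\sqrt{N_B/N_A}\right)^{b^*b}S^*.
\]
This operator is bounded, since $\kappa_-\leq\min(N_A,N_B)$ and $\kappa_+>\max(N_A,N_B)$. Now \eqref{eq_fact} becomes $\rho=X\sigma'$. Hence $X=x_0Sx_1^{a^*a}x_2^{b^*b}S^*$ for some $x_0>0$ and $0<x_1,x_2\leq1$, and
\begin{multline*}
E=-g(N_1)-g(N_2)+\log\kappa_+-(N_1+N_2)\log\gamma\\
-\frac{N_1-N_2}2\log\frac{N_A}{N_B}+\frac{N_A+N_B}2\log\frac{\kappa_+\kappa_-}{N_AN_B}.
\end{multline*}
Collecting the logarithms gives \eqref{eq_covariant}. By proposition \ref{prop_bounds}, this is the value of $R^\infty$ and $E_R^\infty$.

To distill at this rate, we must bound the partial transpose of the test $M_n$ itself, and not only that of its majorant $L_n$. This is where complex times enter.

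\begin{proposition}\label{prop_complex}
For every $t\in\mathbb R$ there is a contraction $C_t$ with $(X^{1+it})^\Gamma=GC_tG$.
\end{proposition}

\begin{proof}
Let $K(z,w)=K_{X^{1+it}}(\sqrt y\,z,\sqrt y\,w)$. By \eqref{eq_Mehler2}, it has the form considered in lemma \ref{lem_contraction}. Since $X^{it}$ is unitary and $Ge_{\sqrt yu}=e_u$,
\[
|K(\bar u,u')|^2\leq\langle e_u,Ze_u\rangle\langle e_{u'},Ze_{u'}\rangle.
\]
Each $e_u$ is a product vector, so $\langle e_u,Ze_u\rangle\leq\|Z^\Gamma\|e^{|u|^2}=e^{|u|^2}$. Lemma \ref{lem_contraction} now applies.
\end{proof}

The function $\chi$ in \eqref{eq_test} satisfies
\[
\chi(x)=\frac x\theta\,e^{-|\log(x/\theta)|}=\frac1\pi\int_{\mathbb R}\left(\frac x\theta\right)^{1+it}\frac{dt}{1+t^2}.
\]
By proposition \ref{prop_complex} and \eqref{eq_L}, it follows that
\[
\|M_n^\Gamma\|\leq\theta^{-1}\|\Pi G_n\|^2\leq1/m,\qquad m=\lfloor e^{n(E-C\eps)}\rfloor.
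\]
Let $\Phi$ be the maximally entangled state of Schmidt rank $m$. Following Rains \cite{Rains}, consider the channel
\[
\mathcal D(\tau)=\Tr(M_n\tau)\,\Phi+\Tr((1-M_n)\tau)\,\frac{1-\Phi}{m^2-1}.
\]
If $P_\pm$ are the symmetric and antisymmetric projections, then
\[
\mathcal D(\tau^\Gamma)^\Gamma=\sum_\pm\frac{\Tr((1\pm mM_n^\Gamma)\tau)}{m(m\pm1)}\,P_\pm,
\]
which is a completely positive function of $\tau$. So $\mathcal D$ is completely PPT-preserving, and its fidelity $\Tr M_n\rho^{\otimes n}$ tends to one. Hence $E_D^{\rm PPT}\geq E$.

Conversely, a PPT state has overlap at most $1/m$ with $\Phi$. Any distillation protocol $\mathcal D$ therefore yields the test $\mathcal D^*(\Phi)$, and by \eqref{eq_dp}
\begin{equation}\label{eq_conv}
E_D^{\rm PPT}\leq E_{\rm test}\leq E_R^\infty
\end{equation}
for every state. This proves theorem \ref{thm_covariant} when $\rho$ is faithful.

\begin{remark}
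Formula \eqref{eq_covariant} can be checked against three known values. It vanishes on the separable boundary $c^2=N_AN_B$, where $\kappa_-=N_1N_2$. For a pure state it equals $g(N_A)$, the entropy of entanglement. If one arm of a squeezed vacuum passes through an attenuator with transmissivity $\eta$ and thermal noise $\bar n<\eta/(1-\eta)$, then as $N_A\to\infty$ it tends to $-\log((1-\eta)\eta^{\bar n})-g(\bar n)$, the bound of \cite{PLOB}. As an example at finite energy, the state with $N_A=N_B=3$ and $c^2=10$ has $E_D^{\rm PPT}=\log(3125/2916)$.
\end{remark}

\section{Singular states, tensor products, and a single copy}\label{sec_ext}

\subsection{Singular states and tensor products}

Let $\rho$ be any two-mode Gaussian state. The faithful state $\rho_\eps$ is obtained from $\rho$ by random displacements, which are local unitaries. Hence none of $E_{\rm test}$, $E_D^{\rm PPT}$, $R^\infty$, $E_R^\infty$ is larger at $\rho_\eps$ than at $\rho$.

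On the other hand, comparing eigenvalues shows that $\rho_\eps=p\rho+(1-p)\rho'$ for some state $\rho'$, with $p=(1+\eps)^{-2}$. Thus $\rho_\eps^{\otimes n}$ is a mixture of product states $\rho_I$ having $\rho$ in the positions $I\subset\{1,\dots,n\}$ and $\rho'$ elsewhere. The weights $p_I$ have entropy $nH_2(p)$, where $H_2$ is the binary entropy. For $\tau\in\mathcal S$, the standard almost-concavity of the relative entropy and its monotonicity under partial traces give
\[
D(\rho_\eps^{\otimes n}\|\tau)\geq\sum_Ip_ID(\rho_I\|\tau)-nH_2(p)\geq\sum_Ip_I|I|\,E_R^\infty(\rho)-nH_2(p).
\]
Here we used that $E_R(\rho^{\otimes m})\geq mE_R^\infty(\rho)$, by subadditivity. So
\[
pE_R^\infty(\rho)-H_2(p)\leq E_R^\infty(\rho_\eps)\leq E_R^\infty(\rho),
\]
and $E_R^\infty(\rho_\eps)\to E_R^\infty(\rho)$.

Since $E_{\rm test}$ and $R^\infty$ never exceed $E_R^\infty$ and equal it at $\rho_\eps$, they equal it at $\rho$. This is the first assertion of theorem \ref{thm_all}. If $d=0$, then each $\rho_\eps$ is phase-covariant, and it is entangled for small $\eps$ if $\rho$ is. The same argument, with \eqref{eq_conv} and the continuity of \eqref{eq_covariant}, completes the proof of theorem \ref{thm_covariant}.

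Both $R^\infty$ and $E_R^\infty$ are subadditive. For a tensor product of faithful entangled states, the product of the tests $M_n$ is dominated by the product of the operators $L_n$. The bounds \eqref{eq_L} multiply, so \eqref{eq_dp} gives the reverse inequality. Separable factors may be traced out, and singular factors may be replaced by $\rho_\eps$ before letting $\eps\to0$. This proves additivity.

\subsection{Comparison with a single copy}

It remains to prove that $E_R(\rho)>E$ when $\rho$ is faithful and entangled. The infimum defining $E_R(\rho)$ is attained \cite{LS}. So suppose, for a contradiction, that $D(\rho\|\tau)=E$ for some $\tau\in\mathcal S$. Then $\tau$ is faithful.

We adapt the interpolation argument of Sutter, Berta, and Tomamichel \cite{SBT}. Since $X\leq\|Z\|G^2$, the L\"owner--Heinz inequality shows that $X^{z/2}G^{-z}$ extends to a uniformly bounded family of operators for $0\leq\Re z\leq1$. The function
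\[
\varphi(z)=\Tr\left(\rho^{1/2}X^{z/2}G^{-z}\tau^{z/2}\rho^{(1-z)/2}\right)
\]
is therefore bounded and continuous on this strip, and holomorphic inside. With $\tau_t=G^{-it}\tau G^{it}\in\mathcal S$, the Cauchy--Schwarz inequality gives
\[
|\varphi(it)|\leq1,\qquad|\varphi(1+it)|^2\leq\Tr Z\tau_t=\Tr Z^\Gamma\tau_t^\Gamma\leq1.
\]

For small $\theta>0$, write $\varphi(\theta)$ as the Hilbert--Schmidt inner product of $G^{-\theta}X^{\theta/2}\rho^{1/2}$ and $\tau^{\theta/2}\rho^{(1-\theta)/2}$. The first family is analytic at $\theta=0$, because $X^\theta\rho$ is a multiple of a Gaussian state and has exponential moments, uniformly for small $\theta$. The second tends to $\rho^{1/2}$, and
\[
\Tr\rho^{1-\theta/2}\tau^{\theta/2}=1-\tfrac\theta2D(\rho\|\tau)+o(\theta).
\]
Therefore
\[
\varphi(\theta)=1+\tfrac\theta2\big(E-D(\rho\|\tau)\big)+o(\theta)=1+o(\theta).
\]
Hirschman's three-lines inequality \cite{Hirschman}, in which we drop the nonpositive contribution of the line $\Re z=0$, states that
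\[
\log|\varphi(\theta)|\leq\int_{\mathbb R}\frac{\sin\pi\theta}{2(\cosh\pi t+\cos\pi\theta)}\log|\varphi(1+it)|\,dt.
\]
Dividing by $\theta$ and applying Fatou's lemma, we conclude that $\Tr Z^\Gamma\tau_t^\Gamma=1$ for almost every $t$, and by continuity for every $t$.

By \eqref{eq_ZGamma}, each state $\tau_t^\Gamma$ is then supported in the kernel of $\sqrt\beta\,\tilde a-\sqrt\alpha\,\tilde b$. Undoing the rotation, the range of $\tau^\Gamma$ is annihilated, for all $t$, by
\[
\sqrt\beta\left(y_A^{it/2}\cosh r_A\,a+y_A^{-it/2}\sinh r_A\,a^*\right)-\sqrt\alpha\left(y_B^{-it/2}\cosh r_B\,b+y_B^{it/2}\sinh r_B\,b^*\right).
\]
Recall that $y_A,y_B>1$. The coefficients of $y_A^{it/2}$ and $y_B^{-it/2}$ are nonzero multiples of $a-\gamma_1b^*$ and $b-\gamma_2a^*$, for some constants $\gamma_1,\gamma_2$. A vector annihilated by both is determined by its vacuum coefficient. So $\tau^\Gamma$ is pure, and $\Tr\tau^2=\Tr(\tau^\Gamma)^2=1$. This contradicts the faithfulness of $\tau$ and completes the proof of theorem \ref{thm_all}.

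\begin{remark}
Some natural questions are not answered here. When $d\neq0$, the kernel of $X^{1+it}$ is no longer of the form treated in lemma \ref{lem_contraction}, and we obtain \eqref{eq_general} only as an upper bound on $E_D^{\rm PPT}$. For distillation by local operations and classical communication, we claim both formulas only as upper bounds. Finally, the proof of proposition \ref{prop_bounds} works for any number of modes, but we do not know which multimode Gaussian states have a factorization.
\end{remark}

\end{document}
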